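# The capacity region of the two-way Byzantine relay channel with guaranteed information integrity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nodes with no shared key exchange messages through an amplify-and-forward relay that may tamper with what it forwards. Each node must decode correctly or detect the tampering. Graves and Wong gave an inner bound on the capacity region under a non-manipulability condition and conjectured that it is tight. We determine the capacity region for every discrete memoryless multiple-access channel and disprove the conjecture. If some output symbol has a likelihood matrix of rank at least two, integrity costs no rate, even with deterministic codes. Otherwise communication is impossible unless the decoders remember their own random coins, in which case the region is given by two minimal sufficient statistics. For such decoders we also determine the region for every noisy broadcast channel with injective marginals.

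## 1. Model and previous results

Alphabets are finite, logarithms are binary, and boldface letters are words of length $n$. The norm $\|\cdot\|$ is the $\ell_1$ norm.

### 1.1 Model

Node $j\in\{1,2\}$ has a message $M_j$, uniform on a set of size $N_j=\lceil 2^{nR_j}\rceil$. The messages are independent. Nodes 1 and 2 send $\mathbf X$ and $\mathbf Y$ over a memoryless multiple-access channel $W(u|x,y)$. For $u\in\mathcal U$, let $W_u$ be the $\mathcal X\times\mathcal Y$ matrix with entries $W(u|x,y)$. We assume that every output can occur, so $W_u\ne0$.

The relay sees the whole output $\mathbf U$ and then sends $\mathbf V\in\mathcal U^n$ over a memoryless broadcast channel. Node $j$ receives $\mathbf Z_j$ through the marginal channel $K_j$. The broadcast channel is *perfect* if $\mathbf Z_1=\mathbf Z_2=\mathbf V$, which is the model of [1]. It is *injective* if each $K_j$ maps distinct input distributions to distinct output distributions.

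The honest relay sends $\mathbf V=\mathbf U$. An *attack* is any channel $\Phi(\mathbf v|\mathbf u)$, and it may depend on the code. Each node outputs a message or rejects. A code has *error at most $\varepsilon$* if, for each node:

- with the honest relay, it outputs the other node's message with probability at least $1-\varepsilon$;
- under every attack, it outputs a wrong message with probability at most $\varepsilon$.

A pair $(R_1,R_2)$ of nonnegative rates is *achievable* if the error can be made to tend to zero. A *capacity region* is the closure of the set of achievable pairs.

Each node may have discrete random coins, independent of the messages and of the other node's coins, and hidden from the relay. We consider three classes of codes.

| Class | Encoder uses | Decoder uses, besides the received word | Region |
|---|---|---|---|
| deterministic | own message | own message | $\mathcal C_{\rm det}$ |
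| stochastic | own message and coins | own message | $\mathcal C_{\rm sto}$ |
| private-coin | own message and coins | own message and coins | $\mathcal C_{\rm priv}$ |

Clearly $\mathcal C_{\rm det}\subseteq\mathcal C_{\rm sto}\subseteq\mathcal C_{\rm priv}$. In the definition of [1], decoders do not see the coins, but the low-rate construction in [1] uses them. We settle both readings.

An *input law* is a distribution $P_TP_{X|T}P_{Y|T}$ with $T$ finite. We extend it to $(U,Z_1,Z_2)$ through the channel with an honest relay. Let $\mathcal C_0$ be the closure of the union, over input laws, of the rate pairs with
$$R_1\le I(X;Z_2|Y,T),\qquad R_2\le I(Y;Z_1|X,T).$$
This is Shannon's capacity region when the relay is trusted [2].

### 1.2 Previous results

Call $P_{U|X}$ *manipulable* if some stochastic matrix $\Psi\neq I$ on $\mathcal U$ satisfies $\Psi P_{U|X}=P_{U|X}$. For the perfect broadcast channel this is the definition in [1,3], whose matrix $\Upsilon$ is a positive multiple of $I-\Psi$.

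The main theorem of Graves and Wong [1] concerns the perfect broadcast channel. It states that the capacity region contains the closed convex hull of the pairs
$$R_1<I(X;U|Y),\qquad R_2<I(Y;U|X),$$
taken over the product inputs for which neither $P_{U|X}$ nor $P_{U|Y}$ is manipulable. For some channels, such as the binary adder, this is all of $\mathcal C_0$. They conjectured that it is always the capacity region. To our knowledge it has remained the best general result for this model.

He and Yener [4] combined secrecy with algebraic manipulation detection codes for noiseless adder and Gaussian channels. Detection of altered symbols, as opposed to altered messages, is treated in [3,5].

Keyless authentication has also been studied for point-to-point arbitrarily varying channels with oblivious [6], myopic [7] and causal [8] adversaries. These works state zero-or-full dichotomies for the capacity. The closest model, [7], assumes that the adversary's and receiver's observations are conditionally independent given the input and the state. Here the relay's observation depends on the receiver's own transmission, which also carries a message. We use none of these results.

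## 2. New results

Call $W$ **rectangular** if every $W_u$ has rank one. In that case we can write uniquely
$$W(u|x,y)=c_u\,\alpha_u(x)\,\beta_u(y),\tag{1}$$
where $c_u>0$ and $\alpha_u,\beta_u$ are probability vectors. Define the finite-valued random variables $S_1=\alpha_U$ and $S_2=\beta_U$. They are the minimal sufficient statistics of $U$ for $X$ and for $Y$.

**Theorem 1.** *Let the broadcast channel be perfect.*

*(a) If $W$ is not rectangular, then $\mathcal C_{\rm det}=\mathcal C_{\rm sto}=\mathcal C_{\rm priv}=\mathcal C_0$.*

*(b) If $W$ is rectangular, then $\mathcal C_{\rm det}=\mathcal C_{\rm sto}=\{(0,0)\}$. In fact every stochastic code with $N_1N_2>1$ has error at least $1/6$.*

**Theorem 2.** *Let the broadcast channel be injective.*

*(a) If $W$ is not rectangular, then $\mathcal C_{\rm priv}=\mathcal C_0$.*

*(b) If $W$ is rectangular, then $\mathcal C_{\rm priv}$ is the closure of the union, over input laws, of the rate pairs with*
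$$\begin{aligned}
R_1&\le\min\{I(X;Z_2|Y,T),\ I(X;S_2|Y,T)\},\\
R_2&\le\min\{I(Y;Z_1|X,T),\ I(Y;S_1|X,T)\}.
\end{aligned}$$

*Both regions are unchanged if the relay is told both messages.*

The perfect broadcast channel is injective, so these theorems determine all three capacity regions for every channel in the model of [1].

Section 7 gives a channel for which the region of [1] is empty while the capacity region is $[0,1]\times[0,\log3]$. It also shows that the inner bound of [1] is false in general with the decoders defined there, and true with private-coin decoders. Section 8 shows that, without injectivity, the problem contains that of finding the Shannon capacity of an arbitrary graph.

**Sources of the methods.** Section 4 uses the random code and rate window of [1] with a different analysis. Concentration bounds strong enough for a union bound over all adversarial words come from the theory of arbitrarily varying channels [9]. The fact that a party with correlated data can verify a minimal sufficient statistic is known in source models [10,11]. Message-dependent artificial noise was used for Gaussian authentication in [12].

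## 3. Three standard tools

**Lemma 1.** *Let $\xi_1,\dots,\xi_k\in[0,c]$ be adapted to a filtration, and suppose each has conditional mean at most $\theta$ given the past. Then*
$$\Pr\Big[\sum_i\xi_i>2k\theta+cn^2\Big]\le e^{-n^2}.$$

*Proof.* Since $e^s\le1+2s$ on $[0,1]$, the conditional mean of $e^{\xi_i/c}$ is at most $e^{2\theta/c}$. Hence $\mathbb E\, e^{\sum_i\xi_i/c}\le e^{2k\theta/c}$. Apply Markov's inequality. ∎

**Lemma 2.** *Suppose $Y-G-G'$ is a Markov chain and $(Y,G')$ has the same law as $(Y,G)$. Put $\sigma(g)=P_{Y|G}(\cdot|g)$. Then $\sigma(G)=\sigma(G')$ almost surely.*

*Proof.* The hypotheses give $\mathbb E[\sigma(G)|G']=P_{Y|G'}(\cdot|G')=\sigma(G')$. Therefore
$$\mathbb E\|\sigma(G)-\sigma(G')\|_2^2=\mathbb E\|\sigma(G)\|_2^2-\mathbb E\|\sigma(G')\|_2^2=0.\qquad∎$$

**Type bound** [13, Ch. 2]. There are polynomially many joint types of length $n$. If $\mathbf C$ is the output of a memoryless channel $\Gamma$ with fixed input $\mathbf d$, then
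$$\Pr[(\mathbf d,\mathbf C)\text{ has type }Q]\le2^{-n\,\mathrm{KL}(Q\|Q_D\Gamma)}.\tag{2}$$
If $\Gamma(\cdot|d)$ depends only on a component $e$ of $d$, the chain rule gives
$$\mathrm{KL}(Q\|Q_D\Gamma)\ge I_Q(C;D|E).\tag{3}$$

## 4. Deterministic codes

In this section the broadcast channel is perfect. For an input law put
$$I_1=I(X;U|Y,T),\qquad I_2=I(Y;U|X,T),\qquad I_{12}=I(X,Y;U|T).$$

**Proposition 1.** *For any $W$ and any input law, deterministic codes achieve every rate pair with $R_1<I_1$, $R_2<I_2$ and $R_1+R_2>I_{12}$.*

At these rates, exponentially many message pairs are consistent with the relay's observation. We show that any single substitution causes an error for only a vanishing fraction of them.

*Proof.* Choose $\delta>0$ with $R_j+3\delta<I_j$ for $j=1,2$ and $I_{12}+\delta<R_1+R_2$. Put
$$p=2^{-n(I_1-\delta)},\quad q=2^{-n(I_2-\delta)},\quad r=2^{-n(I_{12}-\delta)},\quad\kappa=2^{n(I_{12}+\delta)}.$$
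Take $n$ large enough that $N_1p\le1$ and $N_2q\le1$.

*Typical triples.* Given $\mathbf t$, let $\lambda=\prod_iP_{X|T}(\cdot|t_i)$ and $\mu=\prod_iP_{Y|T}(\cdot|t_i)$. A distribution in an argument of $W^n$ means that this argument is averaged. Call $(\mathbf x,\mathbf y,\mathbf u)$ *typical* if $w=W^n(\mathbf u|\mathbf x,\mathbf y)$ is positive and
$$w\ge\frac{W^n(\mathbf u|\lambda,\mathbf y)}p,\qquad w\ge\frac{W^n(\mathbf u|\mathbf x,\mu)}q,\qquad\frac{W^n(\mathbf u|\lambda,\mu)}r\le w\le\kappa\, W^n(\mathbf u|\lambda,\mu).\tag{4}$$
For i.i.d. $(T,X,Y,U)$, the law of large numbers shows that (4) holds with probability tending to one. So we can fix $\mathbf t$ such that a triple drawn from $(\lambda\times\mu)W^n$ is atypical with probability $o(1)$.

By Markov's inequality, for all values of the remaining words,
$$\lambda\{\mathbf x:\text{typical}\}\le p,\qquad\mu\{\mathbf y:\text{typical}\}\le q,\qquad(\lambda\times\mu)\{(\mathbf x,\mathbf y):\text{typical}\}\le r.\tag{5}$$

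*The code.* Draw all codewords $\mathbf x(m)\sim\lambda$, $m\le N_1$, and $\mathbf y(k)\sim\mu$, $k\le N_2$, independently. Node 2 outputs $m$ if it is the unique index for which $(\mathbf x(m),\mathbf y(M_2),\mathbf V)$ is typical, and rejects otherwise. Node 1 is symmetric, so we analyse node 2.

*Counting vulnerable pairs.* Fix $\mathbf u,\mathbf v$, possibly equal. Call $(m,k)$ *vulnerable* if $(\mathbf x(m),\mathbf y(k),\mathbf u)$ is typical and $(\mathbf x(m'),\mathbf y(k),\mathbf v)$ is typical for some $m'\ne m$. Define
$$F_m=\{\mathbf y:(\mathbf x(m),\mathbf y,\mathbf u)\text{ or }(\mathbf x(m),\mathbf y,\mathbf v)\text{ is typical}\}.$$
These are independent random sets. By (5),
$$\mu(F_m)\le2q,\qquad\mathbb E\,\mu(F_m)\le2r,\qquad\Pr[\mathbf y\in F_m]\le2p\quad\text{for every }\mathbf y.$$
Let $F_{<m}=\bigcup_{l<m}F_l$. Let $F^*=\bigcup_m(F_m\cap F_{<m})$ be the set of words covered at least twice. If $(m,k)$ is vulnerable, then $\mathbf y(k)\in F^*$.

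We apply Lemma 1 four times. Each of the following inequalities fails with probability at most $e^{-n^2}$.

1. We have $\sum_m\mu(F_m)\le s$, where $s:=4N_1r+2qn^2$.
2. Put $\xi_m=\mu(F_m\cap F_{<m})\,\mathbf 1\{\mu(F_{<m})\le s\}$. Then $\xi_m\le2q$, and its conditional mean given the earlier codewords is at most $2ps$. So $\sum_m\xi_m\le4N_1ps+2qn^2$.
3. The set $F^*$ depends only on the first codebook. Conditioning on that codebook gives $\#\{k:\mathbf y(k)\in F^*\}\le2N_2\,\mu(F^*)+n^2$.
4. For each fixed $\mathbf y$, we have $\#\{m:(\mathbf x(m),\mathbf y,\mathbf u)\text{ typical}\}\le2N_1p+n^2\le3n^2$.

There are only exponentially many triples $(\mathbf u,\mathbf v,\mathbf y)$. So with probability $1-o(1)$ all these inequalities hold simultaneously.

When inequality 1 holds, every indicator in inequality 2 equals one, and so $\mu(F^*)\le4N_1ps+2qn^2$. The count in inequality 3 is then at most $32N_1^2N_2pr+21n^2$. By inequality 4, for every $(\mathbf u,\mathbf v)$ the number of vulnerable pairs is at most
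$$\nu=3n^2\,(32N_1^2N_2pr+21n^2).$$

*Error probability.* Fix such codebooks and any attack $\Phi$, including the honest one. By the last inequality in (4), the probability that $(M_1,M_2)$ is vulnerable for $(\mathbf U,\mathbf V)$ is at most
$$\frac{\nu}{N_1N_2}\sum_{\mathbf u,\mathbf v}\kappa\,W^n(\mathbf u|\lambda,\mu)\,\Phi(\mathbf v|\mathbf u)=96n^2N_1p\,2^{2n\delta}+\frac{63n^4\kappa}{N_1N_2}.$$
This tends to zero by the choice of $\delta$.

Either kind of error at node 2 requires that the transmitted triple is atypical or that the message pair is vulnerable. The probability of the first event does not depend on the attack, and its average over codebooks is $o(1)$. By Markov's inequality, some pair of codebooks has error $o(1)$ at both nodes. ∎

**Proof of achievability in Theorem 1(a).** By continuity it suffices to treat input laws for which every $P_{X|T=t}$ and $P_{Y|T=t}$ has full support. Since $X-T-Y$,
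$$J:=I_1+I_2-I_{12}=I(X;Y|U,T).$$
Choose $u_0$ with $\operatorname{rank}W_{u_0}\ge2$. The law of $(X,Y)$ given $U=u_0$ and $T=t$ is obtained from $W_{u_0}$ by positive row and column scalings. It is therefore not a product law, and $J>0$.

We have $I_1,I_2\ge J$. For $0<\gamma<J/2$, Proposition 1 applies to $(I_1-\gamma,I_2-\gamma)$. Thus $(I_1,I_2)\in\mathcal C_{\rm det}$, and the same holds for any input law with $J>0$.

To obtain smaller rates without coins, let $\theta_1,\theta_2\in(0,1]$. Let $X^*,Y^*$ be copies of $X,Y$, erased independently with probabilities $\theta_1,\theta_2$. Replace $T$ by $(T,X^*,Y^*)$. The result is again an input law, and $(I_1,I_2,J)$ becomes $(\theta_1I_1,\theta_2I_2,\theta_1\theta_2J)$. Hence $(\theta_1I_1,\theta_2I_2)\in\mathcal C_{\rm det}$. Taking closures gives $\mathcal C_0\subseteq\mathcal C_{\rm det}$. ∎

## 5. Private-coin codes

In this section the broadcast channel is injective, and the relay is told both messages.

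### 5.1 A general inner bound

Consider a law
$$P=P_TP_{A|T}P_{B|T}P_{X|A}P_{Y|B}$$
with finite auxiliary variables $A,B$, extended to $(U,Z_1,Z_2)$ with an honest relay. Define the finite-valued random posteriors
$$\Sigma_1=P_{X|ABU}(\cdot|A,B,U),\qquad\Sigma_2=P_{Y|ABU}(\cdot|A,B,U).$$

**Proposition 2.** *Private-coin codes achieve every rate pair with*
$$\begin{aligned}
R_1&<\min\{I(A;Z_2|B,Y,T),\ I(A;\Sigma_2|B,T)\},\\
R_2&<\min\{I(B;Z_1|A,X,T),\ I(B;\Sigma_1|A,T)\}.
\end{aligned}$$

By symmetry we analyse node 2. Write $Z=Z_2$, $K=K_2$ and $\Sigma=\Sigma_2=\sigma(A,B,U)$, where
$$\sigma(a,b,u)(y)\ \propto\ P_{Y|B}(y|b)\sum_xP_{X|A}(x|a)\,W(u|x,y).\tag{6}$$
If the right side vanishes for every $y$, let $\sigma(a,b,u)$ be an arbitrary distribution.

Put $D=(T,A,B,U,V)$. For $d=(t,a,b,u,v)$ define the channel
$$\Lambda(y,z|d)=\sigma(a,b,u)(y)\,K(z|v).$$
Let $A'$ be a further variable on the alphabet of $A$. It will represent a false codeword. For a law $Q$ of $(A',D,Y,Z)$, put
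$$\Delta(Q)=\mathrm{KL}(Q\,\|\,Q_{A'D}\Lambda).$$
Under $Q$, the symbol $\Sigma$ still denotes $\sigma(A,B,U)$.

**Lemma 3.** *For every $\eta>0$ and all sufficiently small $\delta>0$, the conditions*
$$\|Q_{TABU}-P_{TABU}\|\le\delta,\qquad\|Q_{TA'BYZ}-P_{TABYZ}\|\le\delta,\qquad\Delta(Q)\le\delta$$
*imply $\|Q_{TA'B\Sigma}-P_{TAB\Sigma}\|\le\eta$.*

*Proof.* Suppose not. Compactness and Pinsker's inequality then give a law $Q$ with
$$Q_{TABU}=P_{TABU},\qquad Q_{TA'BYZ}=P_{TABYZ},\qquad Q=Q_{A'D}\Lambda,$$
but $Q_{TA'B\Sigma}\ne P_{TAB\Sigma}$.

Under $Q$, the variable $Z$ is obtained from $V$ through $K$. Under $P$, it is obtained from $U$ through $K$. Apply injectivity of $K$ conditionally on each value of $(T,A',B,Y)$ to get
$$Q_{TA'BYV}=P_{TABYU}.\tag{7}$$

Let $G=(A,B,U)$ and $G'=(A',B,V)$. Under $Q$, the law of $Y$ given $(A',D)$ is $\sigma(G)$. So $Y-G-G'$ is a Markov chain, and $(Y,G)$ has law $P_{YABU}$. By (7), $(Y,G')$ has the same law. Lemma 2 gives $\Sigma=\sigma(A',B,V)$ almost surely. Now (7) yields $Q_{TA'B\Sigma}=P_{TAB\Sigma}$, a contradiction. ∎

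*Proof of Proposition 2.* Since $A-T-(B,Y)$, there is $\gamma>0$ such that
$$I(A;B,\Sigma|T)>R_1+\gamma,\qquad I(A;B,Y,Z|T)>R_1+\gamma.\tag{8}$$
Choose $\eta$ so that the first inequality holds for every law within $\eta$ of $P_{TAB\Sigma}$. Then choose $\delta$ as in Lemma 3, small enough that the second holds for every law within $\delta$ of $P_{TABYZ}$.

*The code.* Draw $\mathbf t$ i.i.d. from $P_T$. Given $\mathbf t$, draw all words $\mathbf a(m)$ and $\mathbf b(k)$ independently through $P_{A|T}$ and $P_{B|T}$. These words are public.

Node 1 uses its coins to pass $\mathbf a(M_1)$ through the memoryless channel $P_{X|A}$, and sends the result $\mathbf X$. Node 2 forms $\mathbf Y$ from $\mathbf b(M_2)$ in the same way.

Node 2 calls $m$ *acceptable* if the type of $(\mathbf t,\mathbf a(m),\mathbf b(M_2),\mathbf Y,\mathbf Z)$ is within $\delta$ of $P_{TABYZ}$. It outputs the acceptable message if there is exactly one, and rejects otherwise.

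*Choosing the codebooks.* Let $\boldsymbol\Sigma$ be the word with letters $\sigma(a_i(M_1),b_i(M_2),U_i)$. Let $\mathcal E$ be the event that at least one of the following occurs:

- the type of $(\mathbf t,\mathbf a(M_1),\mathbf b(M_2),\mathbf U)$ is farther than $\delta$ from $P_{TABU}$;
- for some $m\ne M_1$, the type of $(\mathbf t,\mathbf a(m),\mathbf b(M_2),\boldsymbol\Sigma)$ is within $\eta$ of $P_{TAB\Sigma}$.

This event does not depend on the attack. Averaged over codebooks, its first part has probability $o(1)$. Given $\mathbf t$ and $M_1$, a word $\mathbf a(m)$ with $m\neq M_1$ is independent of $(\mathbf b(M_2),\boldsymbol\Sigma)$. So by (2), (3) and (8), the second part has average probability at most $\mathrm{poly}(n)\,N_12^{-n(R_1+\gamma)}=o(1)$. Also, with the honest relay, $M_1$ is acceptable with average probability $1-o(1)$.

Next, condition on $\mathbf t$. For a word $\mathbf d$ with first component $\mathbf t$ and a type $Q_{A'D}$, Lemma 1 with (2) and (3) gives
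$$\#\{m:(\mathbf a(m),\mathbf d)\text{ has type }Q_{A'D}\}\le2N_12^{-nI_Q(A';D|T)}+n^2,\tag{9}$$
except with probability $e^{-n^2}$.

By a union bound and Markov's inequality, we can fix codebooks with these three properties and their analogues for node 1:

- (9) holds for all $\mathbf d$ and all types;
- $\Pr[\mathcal E]=o(1)$;
- with the honest relay, $M_1$ is acceptable with probability $1-o(1)$.

*False messages.* It remains to show that, uniformly over attacks, some $m\ne M_1$ is acceptable with probability only $o(1)$. This includes the honest relay.

Condition on a value of $(M_1,M_2,\mathbf U,\mathbf V)$ outside $\mathcal E$. This fixes
$$\mathbf d=(\mathbf t,\mathbf a(M_1),\mathbf b(M_2),\mathbf U,\mathbf V).$$
The word $\mathbf V$ is conditionally independent of $\mathbf Y$ given $(M_1,M_2,\mathbf U)$. So under this conditioning, the pairs $(Y_i,Z_i)$ are independent with laws $\Lambda(\cdot|d_i)$.

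Suppose that $m\ne M_1$ is acceptable, and let $Q$ be the type of $(\mathbf a(m),\mathbf d,\mathbf Y,\mathbf Z)$. Since $m$ is acceptable and $\mathcal E$ does not occur, the first two hypotheses of Lemma 3 hold and its conclusion fails. Hence
$$\Delta(Q)>\delta.\tag{10}$$
By (3), the chain rule and (8),
$$\begin{aligned}
I_Q(A';D|T)+\Delta(Q)&\ge I_Q(A';D|T)+I_Q(A';Y,Z|D)\\
&\ge I_Q(A';B,Y,Z|T)>R_1+\gamma.
\end{aligned}\tag{11}$$

Fix a type $Q$ satisfying (10) and (11). By (2) and (9), the conditional probability that some $m$ produces this type is at most
$$\big(2N_12^{-nI_Q(A';D|T)}+n^2\big)\,2^{-n\Delta(Q)}\le4\cdot2^{-n\gamma}+n^22^{-n\delta}.$$
Summing over the polynomially many types completes the proof. ∎

### 5.2 Achievability in Theorem 2

By continuity it suffices to treat input laws whose conditional distributions have full support. Fix one, and call its variables $(T,X_0,Y_0)$.

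Let $L_1,L_2$ be labels, uniform on $\{1,\dots,\ell\}$ and independent of each other and of $(T,X_0,Y_0)$. Put $A=(X_0,L_1)$ and $B=(Y_0,L_2)$. For $a=(x,l)$, let $\phi_a=P_{X|A}(\cdot|a)$ be a full-support distribution within distance $\rho$ of the point mass at $x$. Choose $\psi_b=P_{Y|B}(\cdot|b)$ in the same way.

As $\rho\to0$, the law of $(T,X_0,Y_0,X,Y,U,Z_1,Z_2)$ tends to the law in which $X=X_0$ and $Y=Y_0$. The convergence is uniform in $\ell$ and in the choice of the $\phi_a,\psi_b$. Moreover,
$$I(A;Z_2|B,Y,T)=I(A;Z_2|Y,T)\ge I(X_0;Z_2|Y,T).\tag{12}$$
The right side tends to the value of $I(X;Z_2|Y,T)$ under the given input law. It remains to evaluate the terms in Proposition 2 that involve $\Sigma_1,\Sigma_2$.

**Rectangular $W$.** Take $\ell=1$. By (1) and (6), $\sigma(a,b,u)(y)\propto\psi_b(y)\beta_u(y)$. Since $\psi_b$ has full support, $(B,\Sigma_2)$ determines $S_2$. Therefore
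$$I(A;\Sigma_2|B,T)\ge I(X_0;S_2|Y_0,T).$$
The right side tends to the value of $I(X;S_2|Y,T)$ under the given input law. The same holds for the other node, so Proposition 2 gives the region in Theorem 2(b). If one of the two rate bounds is zero, the corresponding message set is a singleton and needs no decoding.

**Non-rectangular $W$.** We encode the labels in the perturbations so that these terms become arbitrarily large.

Let $\operatorname{rank}W_{u_0}\ge2$. For any line through the origin in $\mathbb R^{\mathcal Y}$, the row vectors $\phi$ with $\phi W_{u_0}$ on that line form a proper subspace of $\mathbb R^{\mathcal X}$. A proper subspace meets the simplex in a nowhere dense set. So we can choose the $\phi_a$ one at a time so that the vectors $\phi_aW_{u_0}$ are nonzero and pairwise non-proportional. Choose the $\psi_b$ likewise, using $W_{u_0}^{\mathsf T}$.

By (6),
$$\sigma(a,b,u_0)(y)\propto\psi_b(y)\,(\phi_aW_{u_0})(y).$$
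Hence, on the event $U=u_0$, the pair $(B,\Sigma_2)$ determines $A$. Conditioning on the indicator of this event gives
$$H(L_1|\Sigma_2,B,T)\le1+\Pr[U\ne u_0]\log\ell.$$
Since $H(L_1|B,T)=\log\ell$, it follows that
$$I(A;\Sigma_2|B,T)\ge\Pr[U=u_0]\log\ell-1.$$
The same bound holds for $I(B;\Sigma_1|A,T)$.

For small $\rho$, the probability $\Pr[U=u_0]$ is at least a positive constant that does not depend on $\ell$. Choose $\ell$ so large that both terms exceed $\log(|\mathcal X||\mathcal Y|)$, and let $\rho\to0$. Proposition 2 and (12) give $\mathcal C_0\subseteq\mathcal C_{\rm priv}$. ∎

## 6. Converses

None of the attacks below needs to be told the messages. Let $\Omega_j$ denote node $j$'s message together with its coins.

### 6.1 The bound $\mathcal C_{\rm priv}\subseteq\mathcal C_0$

Let $\mathbf O$ be obtained from $\mathbf U$ through a memoryless channel. Suppose that $M_1$ can be estimated from $(\mathbf O,\Omega_2)$ with vanishing error. Fano's inequality gives
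$$\begin{aligned}
nR_1-o(n)&\le I(\Omega_1;\mathbf O|\Omega_2)\\
&\le\sum_i\big[H(O_i|Y_i)-H(O_i|X_i,Y_i)\big]=nI(X;O|Y,T).
\end{aligned}\tag{13}$$
Here $T$ is uniform on $\{1,\dots,n\}$ and $(X,Y,O)=(X_T,Y_T,O_T)$. This defines an input law, because $\mathbf X$ and $\mathbf Y$ are independent.

Apply (13) to $\mathbf O=\mathbf Z_2$ with the honest relay, and argue symmetrically for $R_2$. This gives $\mathcal C_{\rm priv}\subseteq\mathcal C_0$ and completes the proofs of Theorems 1(a) and 2(a). ∎

### 6.2 The converse in Theorem 2(b)

Consider a private-coin code with error at most $\varepsilon$, and let $\mathbf S=(\beta_{U_1},\dots,\beta_{U_n})$. By (1), the probability of $(\omega_1,\omega_2,\mathbf u)$ is a function of $(\omega_1,\mathbf u)$ times a function of $(\omega_2,\mathbf s)$. So
$$(\Omega_1,\mathbf U)-\mathbf S-\Omega_2\tag{14}$$
is a Markov chain.

Let the relay compute $\mathbf S$, draw a fresh pair $(\widetilde M,\mathbf V)$ from the conditional law of $(M_1,\mathbf U)$ given $\mathbf S$, and send $\mathbf V$. By (14), the triple $(\widetilde M,\mathbf V,\Omega_2)$ has the same law as $(M_1,\mathbf U,\Omega_2)$. So node 2 outputs $\widetilde M$ with probability at least $1-\varepsilon$. It outputs a wrong message with probability at most $\varepsilon$. Therefore $\Pr[\widetilde M\ne M_1]\le2\varepsilon$.

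Thus $M_1$ can be estimated from $\mathbf S$, and (13) also applies with $O=S_2$. The same argument applies to $R_2$ and $S_1$. All four rate bounds hold for the same input law, which proves the converse. ∎

### 6.3 Proof of Theorem 1(b)

Consider a stochastic code with error at most $\varepsilon$. By symmetry, assume $N_1\ge2$. Averaging the $n$-fold product of (1) over the independent coins shows that $M_1-\mathbf U-M_2$ is a Markov chain.

The relay draws $\widetilde M_1$ from the law of $M_1$ given $\mathbf U$. Then $(\widetilde M_1,\mathbf U,M_2)$ has the same law as $(M_1,\mathbf U,M_2)$. Running node 1's decoder on $(\mathbf U,\widetilde M_1)$ therefore gives an estimate $\widehat M_2$ that equals $M_2$ with probability at least $1-\varepsilon$. If the decoder rejects, the relay chooses $\widehat M_2$ arbitrarily.

The relay now draws an independent uniform message $M_1'$. It simulates both encoders and $W^n$ on $(M_1',\widehat M_2)$ with fresh randomness, and sends the simulated output.

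If the simulation used $M_2$ in place of $\widehat M_2$, node 2 would output $M_1'$ with probability at least $1-\varepsilon$. This is because its decoder depends only on $M_2$ and the received word. So under the actual attack it outputs $M_1'$ with probability at least $1-2\varepsilon$. Hence
$$\varepsilon\ge1-2\varepsilon-1/N_1,$$
and $\varepsilon\ge1/6$. ∎

## 7. Consequences and examples

The broadcast channel is perfect throughout this section.

**Example 1: the conjecture of [1] is false.** Let $X\in\{0,1\}$, $Y\in\{0,1,3\}$ and $U=X+Y$.

Fix any product input. Consider the map that fixes $0,1,2$ and replaces either of $3,4$ by $3+X'$, where $X'$ is a fresh copy of $X$. It preserves $P_{U|Y}$ and is not the identity. So $P_{U|Y}$ is always manipulable, and the region of [1] is empty.

However, the matrix $W_u$ for $u=1$ has rank two. By Theorem 1(a), all three capacity regions equal $[0,1]\times[0,\log3]$.

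**Example 2: the inner bound of [1] needs private-coin decoders.** Let $X,Y\in\{1,2,3\}$, and let $U$ be the $(X,Y)$ entry of
$$\begin{pmatrix}1&1&2\\4&5&2\\4&3&3\end{pmatrix}.$$
Each symbol occupies a rectangle, so $W$ is rectangular.

The five rectangles have distinct row sets and distinct column sets. With uniform inputs, the five posteriors $P_{X|U=u}$ are therefore distinct, and so are the five posteriors $P_{Y|U=u}$. By Lemma 2, neither $P_{U|X}$ nor $P_{U|Y}$ is manipulable.

The theorem of [1] thus asserts that positive rates are achievable, whereas $\mathcal C_{\rm sto}=\{(0,0)\}$ by Theorem 1(b). The step of [1] that fails here is the claim that non-manipulability implies $I(X;U)<I(X;U|Y)$.

With private-coin decoders, the inner bound of [1] is always valid. For non-rectangular $W$ this follows from Theorem 1(a). Suppose $W$ is rectangular and $\beta_u=\beta_{u'}$ for some $u\ne u'$. Then resampling within $\{u,u'\}$ shows that $P_{U|Y}$ is manipulable, and likewise for $\alpha$ and $P_{U|X}$. So the hypothesis of [1] forces each of $S_1,S_2$ to determine $U$. Theorem 2(b) then gives $\mathcal C_{\rm priv}=\mathcal C_0$.

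**Example 3: the region can be neither trivial nor full.** Let $X,Y\in\{0,1,\dots,k\}$ with $k\ge2$, where $0$ means silence. Let $U=(X,Y)$ if at least one node is silent, and let $U$ be a collision symbol otherwise. This channel is rectangular.

Put $\pi_1=\Pr[X\ne0]$ and $\pi_2=\Pr[Y\ne0]$. Given $Y$, the statistic $S_2$ reveals exactly whether a collision occurred. So $I(X;S_2|Y)=\pi_2h(\pi_1)$, where $h$ is the binary entropy. By Theorem 2(b), $\mathcal C_{\rm priv}$ is the closed convex hull of the boxes
$$[0,\pi_2h(\pi_1)]\times[0,\pi_1h(\pi_2)].$$
The largest $R_1$ is one bit for every $k$, compared with $\log(k+1)$ when the relay is trusted.

## 8. Injectivity cannot be dropped

Let $\Theta(G)=\sup_k\alpha(G^{\boxtimes k})^{1/k}$ be the Shannon capacity of a graph $G$. Here $\alpha$ is the independence number and $\boxtimes$ is the strong product.

**Proposition 3.** *For every finite graph $G$, there are a rectangular $W$ and a broadcast channel for which the largest $R_1$ in $\mathcal C_{\rm priv}$ is $\log\Theta(G)$.*

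*Proof.* Let $\mathcal X$ be the vertex set, and let $N[x]$ be the closed neighbourhood of $x$. Put $\mathcal Y=\{0,1\}^{\mathcal X}$ and $U=(X,Y|_{N[X]})$. On input $(x,y|_{N[x]})$, the broadcast channel gives both nodes $(x,y(x))$. Write $\mathbf Y(\mathbf x)=(Y_i(x_i))_{i\le n}$.

*Achievability.* Let $\mathcal I$ be an independent set of $G^{\boxtimes k}$. Greedy selection gives a code of length $\ell$ over the alphabet $\mathcal I$ with Hamming distance at least $\sqrt\ell$ and size $|\mathcal I|^{\ell-o(\ell)}$. Node 1 uses this code.

Take $R_2=0$, and let node 2 send a uniform $\mathbf Y$. Node 2 accepts only received words of the form $(\mathbf x',\mathbf Y(\mathbf x'))$ with $\mathbf x'$ a codeword.

A false codeword has at least $\sqrt\ell$ positions with $x_i'\notin N[X_i]$. At these positions, the bits $Y_i(x_i')$ are independent and uniform given $\mathbf U$. So a forgery succeeds with probability at most $2^{-\sqrt\ell}$. Hence every rate below $k^{-1}\log|\mathcal I|$ is achievable.

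*Converse.* Consider a code with error at most $\varepsilon$. Say that $\mathbf x$ has *label* $m$ if node 2, on receiving $(\mathbf x,\mathbf Y(\mathbf x))$, outputs $m$ with probability greater than $1/2$ over $\Omega_2$. Since $\Omega_2$ is independent of $(M_1,\mathbf X)$, the word $\mathbf X$ has label $M_1$ with probability at least $1-2\varepsilon$.

Suppose $\mathbf X$ is labelled and has a neighbour $\mathbf x'$ in $G^{\boxtimes n}$ with a different label. The relay can choose such a neighbour as a function of $\mathbf X$. It knows $\mathbf Y(\mathbf x')$, so it can deliver $(\mathbf x',\mathbf Y(\mathbf x'))$. Consequently, the probability that $\mathbf X$ has label $M_1$ and also has such a neighbour is at most $2\varepsilon$.

So at least $(1-4\varepsilon)N_1$ messages label a word with no differently labelled neighbour. Choosing one such word for each of these messages gives an independent set. Hence $(1-4\varepsilon)N_1\le\Theta(G)^n$. ∎

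For the pentagon, $S_2$ determines $N[X]$ and hence $X$, so the formula in Theorem 2(b) would allow $R_1=\log5$. The true maximum is $\frac12\log5$, because $\Theta(C_5)=\sqrt5$ [14]. Thus Theorem 2 fails without injectivity, and a formula covering all broadcast channels would give the Shannon capacity of every graph.
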